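\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bp}{\boldsymbol{p}}\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Counting curves on $\PP^2_6$ by extracting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Shoval--Shustin recursion for the number of
curves of any class and genus on $\PP^2_6$ having prescribed contacts with a
$(-1)$-curve $E$. Every multiplicity in the formula is obtained by counting
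choices of roots. In particular, an $s$-fold conic tangent to $E$ is removed
from a degenerate curve by taking the $(s+1)$-st root of a solution of Pell's
equation. The proof uses neither tropical geometry nor virtual classes.
\end{abstract}

\tableofcontents

\section{Introduction}

Caporaso and Harris \cite{CH} counted plane curves of any degree and genus by
moving the point constraints, one at a time, to a line. Vakil \cite{Va}
carried the method over to ruled surfaces and to the plane blown up at points
of a conic. Shoval and Shustin \cite[Theorem 5.1]{SS} found a recursion of
the same kind for $\PP^2_6$, the plane blown up at six generic points,
relative to a $(-1)$-curve $E$; see also \cite{SS2}. Their case is harder
because the limit curves can be non-reduced. Most of their proof goes into
deforming these curves, by means of tropical limits, five kinds of
deformation patterns, and patchworking. We have found no other proof in the
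literature.

Our aim is to prove their formula in full (Theorem \ref{main}) by an
elementary argument. We keep the specialization and the method of counting
dimensions from \cite{CH,Va,SS}, and replace the deformation step by the
following one:
\begin{itemize}
\item we discard from the limit curve the multiples of two conics $L',L''$
tangent to $E$, and embed the rest into an auxiliary family of open surfaces;
\item there it has exactly one deformation satisfying the constraints,
because a certain line bundle has no cohomology;
\item the auxiliary family depends on a choice of roots, and counting these
choices gives the multiplicity.
\end{itemize}
The new ingredient is Lemma \ref{pell}. On a double cover, a degeneration to
$E+sL'$ becomes the smoothing of a node. It follows that this degeneration is
the $(s+1)$-st power of a degeneration to $E$ alone. We never need to know
that the counted curves are nodal or that they are smooth along $E$, and we
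do not use deformation spaces of tacnodes (for which see \cite{CH,BCD}).

Several ideas come from elsewhere. Rescaling the normal direction to $E$, and
the local model at a node, are those of Ionel--Parker \cite{IP} and Li
\cite{Li}. Nishinou and Siebert \cite{NS} count smoothings in toric
degenerations by choices of roots. Our charts at contact points are charts of
the root stacks used by Cadman and Chen \cite{CC}. The power map of Lemma
\ref{pell} is a form of the Chebyshev polynomials, which appear in \cite{SS}
as deformation patterns. The series $\sum\binom{k+3}{3}x^k=(1-x)^{-4}$ is
attached to the same two conics in \cite{GHKS}, through the virtual multiple
cover formula of \cite{GPS}. None of these results is used below. Besides
textbook material, we need only stable reduction for maps \cite{FP},
contraction of rational tails \cite{Kn}, and the existence of the relative
Douady space \cite{Po}.

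Finally, the number of blown-up points on $E$ plays no role in the proof,
which therefore also applies to the surfaces $\PP^2_{a,1}$ of \cite{SS2}.

\section{Families of curves on $\PP^2_6$}

\subsection{General setting}

Let $\Sigma=\PP^2_6$, with line class $L$ and exceptional curves
$E_1,\dots,E_6$, and let $E$ be the curve of class $2L-E_1-\dots-E_5$. The
class
$$F=L-E_6=-(K_\Sigma+E)$$
defines a conic bundle, and $FE=2$. Five fibres are reducible, and two smooth
fibres $L',L''$ touch $E$, at points $r',r''$. We call $L'$, $L''$ and the ten
$(-1)$-curves in the fibres \emph{rigid}. Each rigid curve meets $E$ at a
single point, and these twelve points are distinct. All other fibres meet $E$
at two points.

Let $\Z_+^\infty$ be the set of finitely supported sequences
$\alpha=(\alpha_1,\alpha_2,\dots)$ of nonnegative integers, with basis
$e_1,e_2,\dots$. We write
$$\|\alpha\|=\sum\alpha_k,\qquad I\alpha=\sum k\alpha_k,\qquad
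I^\alpha=\prod k^{\alpha_k}.$$
Binomial and multinomial coefficients of sequences are products over $k$. Thus
$\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(m)}}$ counts the ways to choose,
for every $k$, disjoint subsets of sizes $\alpha^{(i)}_k$ in a set of size
$\alpha_k$.

In this section a \emph{map} is a nonconstant morphism $f:\Gamma\to\Sigma$
from a smooth connected projective curve, with $f(\Gamma)\ne E$, taken up to
isomorphism. The points of $f^{-1}(E)$ are its \emph{contact points}, and
their multiplicities in $f^*E$ are their \emph{orders}. Given a finite set
$\bp\subset E$, a contact point is \emph{fixed} if it lies over $\bp$, and
\emph{free} otherwise. If $f$ has class $D$, genus $g$, and free contact
points $q_1,\dots,q_b$, we put
$$\cN_f=\omega_\Gamma(q_1+\dots+q_b)\otimes f^*\cO(F),\qquad
R(f)=\chi(\cN_f)=DF+g-1+b.$$
When $f$ is required to pass through points $z_j\notin E$, we mark a preimage
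$\hat z_j$ of each. The marked map is \emph{regular} if it is an immersion
outside the contact points and $\cN_f(-\sum\hat z_j)$ has no cohomology.

Only curves of bounded degree matter in any one computation, so all
genericity conditions below are Zariski open.

\subsection{Dimension count and generic elements}

\begin{lemma}\label{dim}
Let $\bp\subset E$ be any finite set, and fix $D,g,b$ with $DF>0$. The maps
with these invariants that are birational onto their images depend on at most
$R=DF+g-1+b$ parameters. Those passing through $R$ generic points are regular,
and their images are smooth at these points. Their free contact points have
distinct images, which avoid any finite set given in advance.
\end{lemma}

\begin{proof}
Take a family $\cC\to B$ of distinct such maps, with $B$ smooth and
irreducible of dimension $d$, and with constant orders of contact. Let $f$ be
a generic member and $\Delta$ its reduced divisor of contact points. Exterior
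product with $df$ gives a homomorphism
$$f^*T_\Sigma(-\log E)\longrightarrow\omega_\Gamma(\Delta)\otimes f^*\cO(F)$$
that kills $T_\Gamma(-\Delta)$. A vector in $T_fB$ lifts locally to a vector
field along $\Gamma$ tangent to the loci of contact points, and so gives a
global section of the target. This section vanishes at the fixed contact
points, and at the critical points of $f$ outside $\Delta$. In particular we
get a map $T_fB\to H^0(\cN_f)$.

A $d$-dimensional family of distinct irreducible curves passes through $d$
generic points. So the evaluation map from the $d$-th fibre power of $\cC$ to
$\Sigma^d$ is generically \'etale. This means that, for generic $\hat z_j$,
the composition
$$T_fB\longrightarrow H^0(\cN_f)\longrightarrow
\bigoplus_{j=1}^d\cN_f|_{\hat z_j}$$
is bijective. Since $\deg\cN_f>2g-2$, we obtain $d\le h^0(\cN_f)=R$.

A map through $R$ generic points is a generic member of a family with $d=R$,
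marked at generic points. Both arrows are then bijective. Hence
$\cN_f(-\sum\hat z_j)$ has no cohomology, and a critical point outside
$\Delta$ would be a base point of $\cN_f$. If $DF\ge2$, then
$\deg\cN_f\ge2g$ and there are no base points. If $DF=1$, then $f$ is a
section of the conic bundle. So $f$ is regular.

Now apply the dimension bound to $\bp\cup\{c\}$. Maps with a free contact
point over a given $c\in E$ depend on at most $R-1$ parameters. Maps with two
of them over a variable $c$ depend on at most $(R-2)+1$. Neither kind passes
through $R$ generic points.
\end{proof}

A cover of a smooth fibre meeting $E$ at two points will be called
\emph{cyclic} if it is rational and totally ramified over both points. Degree
one is allowed.

\begin{proposition}\label{list}
Let $\bp\subset E$ and $\bz\subset\Sigma$ be generic finite sets. Any map $f$
passes through at most $R(f)$ points of $\bz$. In the case of equality, $f$ is
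\begin{enumerate}
\item[(i)] birational onto its image, with $DF>0$; or
\item[(ii)] a cyclic cover of the fibre through a point of $\bz$; or
\item[(iii)] a rational cover of the fibre through a point of $\bp$, with one
free contact point; or
\item[(iv)] a rational cover of a rigid curve, with one contact point.
\end{enumerate}
\end{proposition}

\begin{proof}
If $DF>0$, apply Lemma \ref{dim} to the normalization of $f(\Gamma)$. Passing
to it does not increase $g$ or $b$, and it decreases $DF$ unless $f$ is
birational. If $DF=0$, then $R(f)=g-1+b$ with $b\ge1$. The image contains at
most one point of $\bz$, and if it contains one, then $b\ge2$. Equality thus
forces $g=0$ and the least possible $b$.
\end{proof}

We call \emph{admissible} the maps in (i) and (ii), the cyclic covers in
(iii), and the embeddings of the rigid $(-1)$-curves. They are all regular: in
case (i) by Lemma \ref{dim}, and otherwise because they are unramified outside
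the contact points and $\cN_f(-\sum\hat z_j)=\cO_{\PP^1}(-1)$. A cyclic cover
of degree $s$ in (iii) has $s$ automorphisms. The other admissible marked maps
have only the trivial one.

\subsection{Statement of the problem}

Let $I\alpha+I\beta=DE$, and let $\bp=(p_{kj})_{k\ge1,\,1\le j\le\alpha_k}$ be
generic points of $E$. A map of class $D$ and genus $g$ has \emph{type}
$(D,g,\alpha,\beta)$ if it has exactly one contact point over each $p_{kj}$,
of order $k$, and has $\beta_k$ free contact points of order $k$ for every
$k$. Put
$$R(D,g,\beta)=DF+g-1+\|\beta\|.$$

\begin{definition}
$N(D,g,\alpha,\beta)$ is the number of cycles $f_*\Gamma$, where $f$ has type
$(D,g,\alpha,\beta)$ and passes through $R(D,g,\beta)$ given generic points.
It is zero if there are no maps of this type.
\end{definition}

These are the numbers $N_\Sigma$ of \cite[Section 2.3]{SS}, and the problem is
to compute them. By Proposition \ref{list}, the nonzero values with $DF=0$ are
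\begin{equation}\label{vertical}
\begin{gathered}
N(sF,0,0,2e_s)=N(sF,0,e_s,e_s)=N(sG,0,0,e_s)=1,\\
N(sF,0,0,e_{2s})=2,
\end{gathered}
\end{equation}
where $s\ge1$ and $G$ is a rigid $(-1)$-curve.

\section{Degeneration}

Fix a type $(D,g,\alpha,\beta)$ with $DF>0$ and $n=R(D,g,\beta)>0$. Choose
generically the set $\bp$, one more point $p\in E$, and
$\bz=\{z_1,\dots,z_{n-1}\}\subset\Sigma$. Put $\bp^+=\bp\cup\{p\}$. Let
$z_n(\tau)$ be an algebraic arc crossing $E$ transversally at $z_n(0)=p$, such
that $\bz\cup\{z_n(\tau)\}$ is generic for small $\tau\ne0$.

Substitute $\tau=t^M$, where $M$ is sufficiently divisible. The maps of the
given type through $\bz$ and $z_n(t^M)$ then form $N(D,g,\alpha,\beta)$
families over a punctured disc, which we call \emph{solutions}. Mark all
contact points and all $\hat z_j$. By stable reduction \cite{FP}, each
solution extends uniquely to a family of stable maps $f_t:C_t\to\Sigma$,
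$t\in(\C,0)$.

\begin{definition}\label{splitting}
A \emph{splitting} consists of
\begin{itemize}
\item a set of $m\ge0$ distinct admissible maps $h_i:\Gamma_i\to\Sigma$, of
types $(D^{(i)},g^{(i)},\alpha^{(i)},\beta^{(i)})$ relative to disjoint
subsets of $\bp$ (with the orders prescribed there), which pass through the
parts of a partition of $\bz$ into sets of sizes
$n_i=R(D^{(i)},g^{(i)},\beta^{(i)})$;
\item a nonempty set of free contact points on each $\Gamma_i$, containing
$\gamma^{(i)}_k$ points of order $k$;
\item integers $s',s''\ge0$,
\end{itemize}
such that
\begin{equation}\label{sum}
D=E+\sum D^{(i)}+(s'+s'')F,\qquad\beta=\sum(\beta^{(i)}-\gamma^{(i)}).
\end{equation}
Its \emph{curve} $C\to\Sigma$ is obtained by attaching the $\Gamma_i$, at the
chosen points, to a copy $\hat E$ of $E$. On $\hat E$ we mark $\hat z_n=p$ and
the set $\bp^0$ of those points of $\bp$ that no $h_i$ uses.
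\end{definition}

By Lemma \ref{dim} and the genericity of $\bp^+$ and $\bz$, the attaching
points on $\hat E$ are distinct and avoid $\bp^+\cup\{r',r''\}$. So $C$ is
nodal. Given (\ref{sum}), the equality $\sum n_i=n-1$ is equivalent to
\begin{equation}\label{genus}
\sum\big(g^{(i)}+\|\gamma^{(i)}\|-1\big)=g,
\end{equation}
which says that $C$ has arithmetic genus $g$.

\begin{proposition}\label{degen}
For each solution, one of the following holds.
\begin{enumerate}
\item[(1)] After $\hat z_n$ is forgotten, the central fibre is a map of type
$(D,g,\alpha+e_k,\beta-e_k)$ through $\bz$, for some $k$, with $p$ as the new
fixed point. The point $\hat z_n$ tends to the contact point over $p$.
\item[(2)] The central fibre is the curve of a splitting, together with
unmarked trees of rational curves attached at $r',r''\in\hat E$ and mapped to
$L',L''$ with degrees $s',s''$. A tree of degree zero is absent.
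\end{enumerate}
\end{proposition}

\begin{proof}
We use conservation of intersection numbers in the following form. Let
$G\subset\Sigma$ be a curve not containing $f_t(C_t)$ for $t\neq0$, and let $Z$
be a connected component of $f_0^{-1}(G)$. The degree of the part of $f_t^*G$
that tends to $Z$ equals $G\cdot(f_0)_*Z$ plus the orders of $f_0^*G$ on the
other branches of $C_0$ at $Z$.

\emph{Step 1: An inequality.} Let $h_i:\Gamma_i\to\Sigma$ be the
normalizations of the components of $C_0$ that are neither contracted nor
mapped onto $E$, and let $g_i$ be their genera. Their contact points are called
fixed or free relative to $\bp^+$. By Proposition \ref{list},
\begin{equation}\label{points}
n-1\le\sum R(h_i).
\end{equation}
For a connected component $Z$ of $f_0^{-1}(E)$, let $a_Z$ be its degree over
$E$, and let $b_Z$ be the number of free contact points of $f_t$ tending to it.
Let $\nu_Z$ be the number of contact points of the $h_i$ on $Z$, and let
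$\nu^{\rm fix}_Z$ of them be fixed. Then
\begin{equation}\label{gen}
g-1\ge\sum_i(g_i-1)+\sum_Z(\nu_Z-1).
\end{equation}
Indeed, the difference is the sum of the arithmetic genera of the $Z$, plus a
term $p_a+\nu-1\ge0$ for each node or maximal connected contracted subcurve
away from $E$ at which $\nu$ branches of the $\Gamma_i$ meet. The $z_j$ are
distinct, so by stability each such term is positive. Equality in (\ref{gen})
therefore means that every $Z$ is a point or a tree of rational curves, and
that $C_0$ is smooth elsewhere.

Since $FE=2$, inequalities (\ref{points}) and (\ref{gen}) give
$$1\ge n-\sum R(h_i)\ge\sum_Zd_Z,\qquad\text{where}\quad
d_Z=2a_Z+b_Z+\nu^{\rm fix}_Z-1.$$
If $a_Z>0$, then $d_Z\ge1$. If $a_Z=0$, then $\nu_Z\ge1$, and by conservation
some contact point of $f_t$ tends to $Z$. In that case either $b_Z\ge1$ or $Z$
lies over $\bp$, so $d_Z\ge0$; and if $Z$ lies over $p$, then $d_Z\ge1$. Hence
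the component $Z_0$ containing $\hat z_n$ has $d_{Z_0}=1$, all other $d_Z$
vanish, and (\ref{points}) and (\ref{gen}) are equalities. There are two
possibilities for $Z_0$:
\begin{enumerate}
\item[(1)] it lies over $p$, and $b_{Z_0}=\nu_{Z_0}=1$;
\item[(2)] $a_{Z_0}=1$ and $b_{Z_0}=\nu^{\rm fix}_{Z_0}=0$.
\end{enumerate}
Every other $Z$ carries exactly one marked point, and it has $\nu_Z=1$ if it
lies over $\bp$. Thus at most one contact point of the $h_i$ lies over each
point of $\bp^+$.

\emph{Step 2: The components.} By equality in (\ref{points}), the $h_i$ pass
through disjoint subsets of $\bz$ of sizes $R(h_i)$. So they are listed in
Proposition \ref{list}. By Step 1, those of kind (iii) are cyclic and cover
different fibres. A map of kind (i) or (ii) depends on its own points of $\bz$,
while the remaining points determine the images of the other maps up to
finitely many choices. By Lemma \ref{dim} for (i), and evidently for (ii), its
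free contact points have distinct images that avoid those curves. We conclude
that \emph{two contact points of the $h_i$ have the same image only if both
belong to covers of the same rigid curve}.

Suppose that $\nu_Z>1$ for some $Z\ne Z_0$. The $\Gamma_i$ meeting $Z$ then
cover a rigid curve and have no other contact points. Together with $Z$ they
form a connected component of $C_0$ that misses $Z_0$, which is impossible. So
$\nu_Z=1$. By stability $Z$ is a smooth marked point, and by conservation its
order of contact is the same as for $t\ne0$.

In case (1) there is now a single $\Gamma_i$, and we obtain statement (1).

In case (2), $Z_0$ consists of a copy $\hat E$ of $E$ and contracted trees. By
stability, each of these trees carries at least two marked points or branches
of the $\Gamma_i$. This can happen only for branches of covers of a rigid
curve. So the components mapped into a rigid curve $G$, if there are any, form
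an unmarked tree of rational curves attached to $\hat E$ at one point. Let $s$
be its degree over $G$. If $G$ is a $(-1)$-curve, conservation applied to this
tree gives $-s+1\ge0$, and by stability the tree is one copy of $G$. This
proves statement (2).
\end{proof}

In case (2) we contract the two trees in the family \cite{Kn}. The result is a
family of nodal curves $\cC\to(\C,0)$ whose central fibre is the curve $C$ of
the splitting. The surface $\cC$ is smooth at $r',r''$, and the map
$f:\cC\dashrightarrow\Sigma$ is holomorphic outside these two points.

\section{Deformation}

\subsection{Preliminaries}\label{prelim}

The first lemma is a version of Kodaira's stability theorem \cite{Ko}.

\begin{lemma}\label{kodaira}
Let $X\to(\C,0)$ be a flat family of complex surfaces, not necessarily
compact, and let $C\subset X_0$ be a compact Cartier divisor. Take sections of
$X$ through distinct smooth points $c_j$ of $C$. If $\cO_C(C)(-\sum c_j)$ has
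no cohomology, then $C$ extends uniquely to a flat family of compact curves
$C_t\subset X_t$ containing the sections.
\end{lemma}

\begin{proof}
The compact subspaces of the fibres are parameterized by the relative Douady
space \cite{Po}. Those containing the sections form a closed subspace $B$.
Across a small extension of Artin rings over $(\C,0)$, a deformation of $C$
containing the sections lifts locally, by lifting its equation. The local
lifts form a torsor under $\cO_C(C)(-\sum c_j)$, so there is exactly one global
lift. Hence $B\to(\C,0)$ is \'etale at $[C]$.
\end{proof}

\begin{lemma}\label{monomial}
Consider the surface germ $uv=c(t)$, where $c(0)=0$ and $c\not\equiv0$. A
holomorphic function $H$ that has no zeros outside the branch $\{u=t=0\}$
equals $u^k$ times a unit, where $k$ is the order of $H|_{\{v=t=0\}}$ at the
origin.
\end{lemma}

\begin{proof}
Let $u$ and $H$ vanish to orders $e$ and $l$ along the first branch. The germ
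is normal, so $H^e/u^l$ is a unit. Restriction to the second branch gives
$l=ke$. Therefore $H/u^k$ is a unit.
\end{proof}

The families $X$ will be built as follows. Let $Y\to(\C,0)$ be a smooth family
of surfaces, $C$ a compact curve, and $\iota$ an immersion into $Y_0$ of the
complement of a finite subset of $C$. The germs of $Y$ at the points
$\iota(c)$ glue into a germ of a threefold in which this complement is
embedded. A \emph{chart} at an omitted point $c$ is a germ of a flat family of
surfaces containing $(C,c)$ in its central fibre, together with a map to $Y$
over $(\C,0)$, defined near the punctured curve, which is a local isomorphism
extending $\iota$. Along the punctured curve, a chart is uniquely identified
with the threefold just constructed. Gluing in one chart at each omitted point,
and shrinking, we get a flat family $X$ with $C\subset X_0$.

From now on, $(x,\sigma)$ denote local coordinates on $\Sigma$ centred at a
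point of $E$, with $E=\{\sigma=0\}$.

\subsection{Deformation of an irreducible degenerate curve}\label{irred}

Let $h:\Gamma\to\Sigma$ be a regular map, and take $Y=\Sigma\times(\C,0)$. At a
contact point of order $k$, fix a local parameter $u$ on $\Gamma$ with
$\sigma\circ h=u^k$. We use the \emph{contact chart}
\begin{equation}\label{contact}
(x,u,t),\qquad\sigma=u^k,
\end{equation}
in which $\Gamma$ is a graph $x=x(u)$. Every nearby graph has a contact of
order $k$ with $E$. This contact stays at the same point of $E$ exactly when
the graph meets the section $x=u=0$. Conversely, if a deformation of $h$ keeps
a contact of order $k$, then the pull-back of $\sigma$ has a unique $k$-th root
extending $u$. So the deformation lifts uniquely to the chart.

In the resulting family $X$, the divisor $K_{X_0}+\sum\{u=0\}$ is the pull-back
of $K_\Sigma+E=-F$. By adjunction,
\begin{equation}\label{normal}
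\cO_\Gamma(\Gamma)(-\text{fixed contact points})=\cN_h.
\end{equation}

\begin{proposition}\label{first}
Each map $h$ as in Proposition \ref{degen}(1) is the limit of exactly $k$
solutions.
\end{proposition}

\begin{proof}
The arc $z_n(t^M)$ has $k$ lifts to the contact chart over $p$. By the above,
the solutions tending to $h$ are the deformations of $\Gamma$ in $X$ that
contain one of these lifts and the sections given by $\bp$ and $\bz$. A
solution contains only one lift, since $z_n$ has only one preimage on it. By
regularity, (\ref{normal}) and Lemma \ref{kodaira}, each lift gives exactly one
deformation.
\end{proof}

\subsection{Deformation of a reducible degenerate curve}

We first describe what happens near $L'$; the case of $L''$ is the same. Choose
affine coordinates in the plane in which the conic is $y=x^2$, the sixth point
is at infinity on the $x$-axis, and $L'=\{y=0\}$. Then $L'$ has a neighbourhood
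$U=\PP^1_x\times\{|y|<\delta\}$ in $\Sigma$, with $E_6=\{x=\infty\}$, and we
take $\sigma=x^2-y$.

Define polynomials $P_\ell(\xi,y)$ and $Q_\ell(\xi,y)$ by
$(\xi+\sqrt y)^\ell=P_\ell+Q_\ell\sqrt y$. They satisfy
\begin{equation}\label{cheb}
\begin{gathered}
P_\ell^2-yQ_\ell^2=(\xi^2-y)^\ell,\\
Q_\ell(\xi,\xi^2)=(2\xi)^{\ell-1},\qquad
P_\ell(\xi,\xi^2)=\xi\,(2\xi)^{\ell-1}.
\end{gathered}
\end{equation}
The \emph{power map} $\Psi_\ell(\xi,y)=(P_\ell/Q_\ell,\,y)$ is a local
isomorphism of $U\setminus E$ to itself. Indeed, on a fibre $y\ne0$ it raises
the coordinate $(\xi-\sqrt y)/(\xi+\sqrt y)\in\C^*$ to the power $\ell$, and on
the fibre $y=0$ it is $\xi\mapsto\xi/\ell$.

\begin{lemma}\label{pell}
Let $f=(x,y):(\C^2,0)\dashrightarrow U$ be a meromorphic germ, holomorphic
outside the origin, and let $t$ be one of the coordinates on $\C^2$. Suppose
that $f^*E=M\cdot\{t=0\}$, that $f$ restricts to an isomorphism of $\{t=0\}$
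onto $(E,r')$, and that the limit of the discs $f(\{t=\mathrm{const}\})$
contains $L'$ with multiplicity $s\ge0$. Let $\ell=s+1$ divide $M$. Then
\begin{equation}\label{root}
f=\Psi_\ell\big(\xi,\ \xi^2-t^{M/\ell}w\big)
\end{equation}
for unique holomorphic germs $\xi,w$ with $w(0)\ne0$ and $\xi=x$ on $\{t=0\}$.
Conversely, if $(\xi,t)$ are coordinates and $w(0)\ne0$, then (\ref{root})
defines a germ with all these properties.
\end{lemma}

\begin{proof}
The function $y$ is holomorphic by Hartogs' theorem, and it equals $x^2$ on
$\{t=0\}$. By the Morse lemma with a parameter, there are coordinates $(a,t)$
with $y=a^2-c(t)$ and with $a=x$ on $\{t=0\}$. Write $x=P/Q$ with $P,Q$
coprime. The hypothesis on $f^*E$ is Pell's equation
\begin{equation}\label{pelleq}
P^2-yQ^2=t^M\cdot\text{unit}.
\end{equation}
The zeros of $Q$ on a disc are its intersections with $E_6$. Since $E_6L'=1$
and $E_6\cap E=\emptyset$, the function $Q(a,0)$ has order $s$.

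Pass to the double cover $\eta^2=y$. In the coordinates $u=a+\eta$ and
$v=a-\eta$, it is the surface $uv=c(t)$. By (\ref{pelleq}), the function
$H=P+Q\eta$ has no zeros with $t\ne0$. For $t=0$ we have $P=aQ$, and so $H=uQ$.
Thus $H$ vanishes only on $\{u=t=0\}$, and it has order $\ell$ on $\{v=t=0\}$.
Moreover $c\not\equiv0$, since otherwise $H$ would have an isolated zero on the
plane $v=0$. By Lemma \ref{monomial}, $H$ is $u^\ell$ times a unit. Extracting
a root of this unit, we get
$$P+Q\eta=(A+B\eta)^\ell,\qquad
A+B\eta=(a+\eta)(\varepsilon_0+\varepsilon_1\eta),$$
where $A,B,\varepsilon_0,\varepsilon_1$ are holomorphic in $(a,t)$ and
$\varepsilon_0(0)\ne0$. Here $B=\varepsilon_0+a\varepsilon_1$ is a unit, and
$A=aB$ for $t=0$. Put $\xi=A/B$. Then $f=\Psi_\ell(\xi,y)$. By (\ref{cheb}) and
(\ref{pelleq}), $(\xi^2-y)^\ell$ is $t^M$ times a unit, which gives
(\ref{root}).

For uniqueness, note that each disc $t=\mathrm{const}\ne0$ has a point with
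$y=0$, and that $\Psi_\ell$ is injective on this fibre. Two lifts of the disc
through the local isomorphism $\Psi_\ell$ agree at that point, hence
everywhere. The converse follows from (\ref{cheb}), with $P=P_\ell$ and
$Q=Q_\ell$.
\end{proof}

For a splitting, let $S$ be the set of those $i$ for which the type of $h_i$ is
not of the form $(sF,0,e_s,e_s)$.

\begin{proposition}\label{second}
The number of solutions that degenerate to a given splitting is
$$(s'+1)(s''+1)\prod_{i\in S}I^{\gamma^{(i)}}.$$
\end{proposition}

\subsection{Proof of Proposition \ref{second}}

Let $C=\hat E\cup\bigcup\Gamma_i$ be the curve of the splitting. The
\emph{order} of a node of $C$ is its order as a contact point of $h_i$.

\smallskip
\emph{Step 1: Rescaling.} Let $Y'\to(\C,0)$ be the deformation of $\Sigma$ to
the normal bundle of $E$, with local coordinates $(x,W,t)$, where
$\sigma=t^MW$. Its fibres are $\Sigma$ for $t\ne0$ and the total space of
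$\cO_E(E)$ for $t=0$. The arc $z_n(t^M)$ lifts to a section of $Y'$, which
meets $Y'_0$ at a nonzero vector over $p$.

Let $\varphi$ be the meromorphic section of $\cO_E(E)$ through this vector whose
divisor consists of a zero of order $k$ at each $p_{kj}\in\bp^0$, a pole of
order $k$ at each node of order $k$, and poles of orders $2s',2s''$ at $r',r''$.
It exists and is unique, because $E$ is rational and, by (\ref{sum}), this
divisor has degree
$$I\alpha-\sum I\alpha^{(i)}-\sum I\gamma^{(i)}-2(s'+s'')=DE-(D-E)E=E^2.$$

\emph{Step 2: The charts.} We apply the construction of section \ref{prelim} to
the disjoint union $Y$ of $\Sigma\times(\C,0)$ and $Y'$. The immersion $\iota$
is given by $h_i$ on $\Gamma_i$ and by $\varphi$ on $\hat E$. There are three
kinds of charts.
\begin{enumerate}
\item[(a)] At the contact points of $\Gamma_i$ that are not nodes, we fix
contact charts (\ref{contact}). At $p_{kj}\in\bp^0$ we do the same, with $W$ in
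place of $\sigma$.

\item[(b)] At a node of order $k$, we take
$$\{(x,u,v,t):\ uv=t^{M/k}\},\qquad\sigma=u^k,\qquad W=v^{-k}.$$
We fix once and for all a root $u=(\sigma\circ h_i)^{1/k}$ on $\Gamma_i$, and we
\emph{choose} one of the $k$ roots $v=\varphi^{-1/k}$ on $\hat E$. The two
branches become graphs $x=x_1(u)$ and $x=x_2(v)$. So $C$ is the Cartier divisor
$x=x_1(u)+x_2(v)$ in $\{uv=t=0\}$.

\item[(c)] At $r'$, we put $\ell=s'+1$ and take coordinates $(\xi,w,t)$, with
$w\ne0$, mapped to $\Sigma$ by the right-hand side of (\ref{root}). By
(\ref{cheb}) we have $W=w^\ell/Q_\ell^2$, and for $t=0$,
\begin{equation}\label{limit}
x=\xi,\qquad W=w^\ell(2\xi)^{-2s'}.
\end{equation}
So the map to $Y'$ is a local isomorphism at the points with $t=0$ and
$\xi\ne0$. We embed $\hat E$ as the graph of
$w=\big((2\xi)^{2s'}\varphi(\xi)\big)^{1/\ell}$, \emph{choosing} one of the
$\ell$ roots of this unit. We treat $r''$ in the same way.
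\end{enumerate}
The number of choices is
\begin{equation}\label{choices}
(s'+1)(s''+1)\prod_{i=1}^mI^{\gamma^{(i)}}.
\end{equation}
Each choice gives a flat family $X$ with a Cartier divisor $C\subset X_0$ and
with holomorphic maps $X_t\to\Sigma$ for $t\ne0$. The points of $\bp$, the
points of $\bz$, and the arc $z_n(t^M)$ give sections of $X$ through the
corresponding marked points $c_j$ of $C$.

\smallskip
\emph{Step 3: Each choice gives one solution.} Put $\cN=\cO_C(C)(-\sum c_j)$. On
$\{v=t=0\}$, chart (b) is the central fibre of a contact chart. So by
(\ref{normal}) and regularity, $\cN|_{\Gamma_i}$ has no cohomology.

The vector field $W\partial_W$ on $Y'_0$ is transverse to the graph of $\varphi$
wherever $\varphi$ is finite and nonzero. In charts (a), (b), (c) it is a
nonzero constant multiple of $u\partial_u$, $v\partial_v$, $w\partial_w$
respectively. Since $x$ is a local parameter on $\hat E$, this field defines a
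section of $\cO_C(C)|_{\hat E}$ with simple zeros at $\bp^0$ and at the nodes,
and with no other zeros. The marked points on $\hat E$ are $\bp^0$ and $p$.
Hence $\cN|_{\hat E}(-\text{nodes})$ has degree $-1$, and the exact sequence
$$0\longrightarrow\cO_{\hat E}(-1)\longrightarrow\cN\longrightarrow
\bigoplus_i\cN|_{\Gamma_i}\longrightarrow0$$
shows that $\cN$ has no cohomology.

By Lemma \ref{kodaira}, $C$ has a unique deformation $C_t\subset X_t$ containing
the sections. In chart (b), the curve $C_t$ is a graph over $uv=t^{M/k}$. So for
$t\ne0$ it is smooth and connected, and it has genus $g$ by (\ref{genus}). Its
map to $\Sigma$ meets $E$ only in the charts (a), with the required contacts. By
Lemma \ref{pell}, the stable limit of these maps differs from $C$ only by trees
at $r',r''$ of degrees $s',s''$ over $L',L''$. In particular, the class is $D$.
We have obtained a solution degenerating to the given splitting, together with
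an identification of its contracted central fibre with $C$.

\smallskip
\emph{Step 4: Each such pair comes from exactly one choice.} Let
$f:\cC\dashrightarrow\Sigma$ be a solution with the two trees contracted, and
let its central fibre be identified with $C$ as a marked map. The divisor $f^*E$
consists of the sections of contact points and a multiple of $\hat E$.
Restriction to the section $\hat z_n$ shows that this multiple is $M$. So near
$\hat E$, away from the nodes and from $r',r''$, the map $f$ lifts to $Y'$. The
lift restricts on $\hat E$ to a section $\varphi_f$ of $\cO_E(E)$, which has the
same zeros as $\varphi$ and the same value at $p$.

At a node of order $k$, write $\cC$ as $u_0v_0=c(t)$, with $\hat E=\{u_0=t=0\}$.
By Lemma \ref{monomial}, $\sigma\circ f=u^k$, where $u$ is $u_0$ times a unit.
There is exactly one such $u$ extending the root fixed on $\Gamma_i$. Comparing
orders along $\hat E$, we see that $c(t)$ has order $M/k$. Therefore
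$v=t^{M/k}/u$ is $v_0$ times a unit. Thus $f$ lifts uniquely to the space in
(b), and $\varphi_f=v^{-k}|_{\hat E}$ has a pole of order $k$.

At $r'$, Lemma \ref{pell} says that $f$ lifts uniquely to the space in (c). By
(\ref{limit}), $\varphi_f$ has a pole of order $2s'$ there. The same holds at
$r''$.

Hence $\varphi_f=\varphi$, and the restrictions of the functions $v$ and $w$ to
$\hat E$ single out one of the choices of Step 2. As in section \ref{irred}, $f$
lifts uniquely to the charts (a). Away from the centres of the charts, a lift to
$X$ is determined by its restriction to $C$. So the local lifts glue to a map
$\cC\to X$. This map is an embedding on the central fibre, hence an embedding,
and its image contains the sections. It is therefore the deformation of Step 3.

\smallskip
The number of pairs is thus (\ref{choices}). A solution has no nontrivial
automorphisms, so it occurs in $|\mathrm{Aut}(C\to\Sigma)|$ pairs. These
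automorphisms are the deck transformations of the cyclic covers $h_i$ with
$i\notin S$. Their number is $\prod_{i\notin S}I^{\gamma^{(i)}}$, and division by
it completes the proof. \qed

\section{Recursive formula}

\begin{theorem}[Shoval--Shustin]\label{main}
Let $D\in\mathrm{Pic}(\Sigma)$, $g\in\Z$ and $\alpha,\beta\in\Z_+^\infty$
satisfy $I\alpha+I\beta=DE$ and $n=R(D,g,\beta)>0$. Suppose that
$(D,g,\alpha,\beta)\ne(sF,0,0,2e_s)$ for all $s>1$. Then
\begin{align*}
N(D,g,\alpha,\beta)={}&\sum_{j:\ \beta_j>0}j\,N(D,g,\alpha+e_j,\beta-e_j)\\
&+\sum\frac1{m!}\binom{\alpha}{\alpha^{(1)},\dots,\alpha^{(m)}}
\frac{(n-1)!}{n_1!\cdots n_m!}\binom{k+3}{3}\\
&\qquad\times\prod_{i\in S}\binom{\beta^{(i)}}{\gamma^{(i)}}I^{\gamma^{(i)}}
N(D^{(i)},g^{(i)},\alpha^{(i)},\beta^{(i)}).
\end{align*}
The second sum runs over $k,m\ge0$ and over ordered sequences of $m$ types
$(D^{(i)},g^{(i)},\alpha^{(i)},\beta^{(i)})$, with $g^{(i)}\ge0$, and vectors
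$0\ne\gamma^{(i)}\le\beta^{(i)}$, such that
\begin{enumerate}
\item[(a)] $\sum D^{(i)}=D-E-kF$, $\ \sum\alpha^{(i)}\le\alpha$,
$\ \sum(\beta^{(i)}-\gamma^{(i)})=\beta$, and (\ref{genus}) holds;
\item[(b)] each type either has $D^{(i)}F>0$, or is $(sF,0,0,2e_s)$ or
$(sF,0,e_s,e_s)$ with $s\ge1$, or is $(G,0,0,e_1)$ with $G$ a rigid
$(-1)$-curve; each such $G$ occurs at most once.
\end{enumerate}
Here $n_i=R(D^{(i)},g^{(i)},\beta^{(i)})$, and $S$ is the set of those $i$ whose
type is not of the form $(sF,0,e_s,e_s)$.
\end{theorem}

\begin{proof}
If $DF\le0$, the second sum is empty. By (\ref{vertical}), both sides then
vanish, except for the type $(F,0,0,2e_1)$, where both equal $1$.

Let $DF>0$, and sort the solutions according to Proposition \ref{degen}. By
Proposition \ref{first}, case (1) gives the first sum. In case (2), number the
maps of each splitting in all $m!$ ways. For given numerical data, the two
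multinomial coefficients count the distributions of $\bp$ and $\bz$ among the
maps. For $i\in S$, there are then
$\binom{\beta^{(i)}}{\gamma^{(i)}}N(D^{(i)},g^{(i)},\alpha^{(i)},\beta^{(i)})$
ways to choose $h_i$ and its attaching points. For $i\notin S$ there is one. It
remains to apply Proposition \ref{second} and the identity
$$\sum_{s'+s''=k}(s'+1)(s''+1)=\binom{k+3}{3},$$
which follows by squaring the series $(1-x)^{-2}$.
\end{proof}

\begin{remark}\label{compare}
In \cite[Theorem 5.1]{SS} the summands range over a semigroup $A(\Sigma,E)$. By
(\ref{vertical}), its elements with $N\ne0$ are the types in (b) with $N\neq0$,
and the type $(F,0,0,e_2)$, which is excluded there too. The summands with
$n_i=0$ and $\alpha^{(i)}=0$, which may not be repeated there, are our types
$(G,0,0,e_1)$. Our factor $1/m!$ expresses the factorization by permutations.

We have corrected two misprints. First, with $g'-1=\sum(g^{(i)}-1)$ and
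$\beta'=\sum\beta^{(i)}$, condition (\ref{genus}) reads
$g-g'=\|\beta'-\beta\|-1$. It is printed in \cite{SS} with $+1$, which is
incompatible with $\sum n_i=n-1$. Second, the excluded summands are printed as
$(sF,0,0,se_2)$ instead of $(sF,0,0,e_{2s})$. The next example shows that
$(2F,0,0,2e_2)$ must be kept.
\end{remark}

\begin{example}
Let $D=E+2F=4L-E_1-\dots-E_5-2E_6$ and $g=1$. In the formula for
$N(D,1,3e_1,0)$, the map through $z_1$ is attached to $\hat E$ twice. If it is a
double fibre, it contributes $4$. If it is a simple fibre, the remaining class
$F$ comes from $L'$ or $L''$ (contributing $2+2$), from a fibre through a fixed
point ($3$), or from a reducible fibre ($5$). Hence $N(D,1,3e_1,0)=16$, and then
$$N(D,1,0,3e_1)=N(D,1,e_1,2e_1)=N(D,1,2e_1,e_1)=16+4=20.$$
This agrees with the classical number $3D^2+2DK_\Sigma+c_2(\Sigma)=21-10+9$ of
nodal curves in a generic pencil in $|D|$.
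\end{example}

\end{document}
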